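\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Db}{D^b}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\num}{\mathrm{num}}
\newcommand{\Knum}{\mathrm K_{\mathrm{num}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
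\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\sqrt{-1}\,}

\title{The full support property without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng proved that a numerical pre-stability condition with a mass-Hom bound on a projective scheme has the full support property. We give an elementary proof, in which the Koszul complex of one point replaces Grothendieck duality. It applies unchanged in families. We also give short direct proofs of Cheng's results on the distinguished components: they have full support, over a field and over a base, and over a field they all lie in one component of the numerical stability manifold. These proofs need neither mass-Hom bounds nor a new construction on products of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Building on \cite{Li26}, the paper \cite{LLL} attaches to every polarized projective scheme $(X,H)$ a distinguished component $\Stab^\dagger_H(\Db(X))$ of stability conditions, supported on a quotient of the numerical Grothendieck group $\Knum(X)$. Cheng \cite{Che26} obtained the support property on all of $\Knum(X)$ by means of the mass-Hom bounds of \cite{HLR}. The five statements below are Cheng's, and we keep their letters. Only the proofs are new. The main theorem is the following.

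\begin{theoremA}[= Theorem~\ref{thm:A}]
On a projective scheme $X$ over a field, every numerical pre-stability condition with a mass-Hom bound has the support property with respect to $\Knum(X)$.
\end{theoremA}

\noindent
As in \cite{Che26}, the task is to bound the number of nonzero terms in $\chi(A,F)$ for semistable $F$. There this is done with the dualizing complex of the possibly singular scheme $X$ and Grothendieck duality; the categorical version in \cite{ALT26} uses a Serre functor. We instead map the top cohomology sheaf of $F$ to the bottom cohomology sheaf of a Koszul complex. This adapts the test against skyscraper sheaves in \cite[Lemma~10.1]{Bri08} to a setting where nothing is known about their phases. Cheng's proof is already short, and the gain here is that duality theory drops out entirely.

The principal application turns out to need even less.

\begin{theoremB}[= Theorem~\ref{thm:B}]
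The support property with respect to $\Knum(X)$ holds throughout $\Stab^\dagger_H(\Db(X))$.
\end{theoremB}

\noindent
In \cite{Che26} this is deduced from Theorem~A and the mass-Hom bound of \cite[Theorem~1.3]{LLL}, which rests on finding algebraic stability conditions on $(\PP^1)^n$. We use only that tensoring by a vector bundle increases masses by a bounded factor.

Both arguments extend to a flat projective family $X\to S$ as in \cite[Setup~8.1]{LLL}. Suppose that the uniformly numerical Grothendieck group $\cN(X/S)$ is free of finite rank, as it is when $S$ is quasi-projective over a field.

\begin{theoremC}[= Theorem~\ref{thm:C}]
A stability condition over $S$ with central charge defined on $\cN(X/S)$ and with a uniform mass-Hom bound has the support property with respect to $\cN(X/S)$, uniformly over $S$.
\end{theoremC}

\begin{theoremD}[= Theorem~\ref{thm:D}]
The same conclusion holds throughout the distinguished component $\Stab^\dagger_{H_{X/S}}(\Db(X)/S)$.
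\end{theoremD}

Finally, we return to a projective scheme over a field. Let $\Stab_\num(\Db(X))$ be its stability manifold with respect to $\Knum(X)$.

\begin{theoremE}[= Theorem~\ref{thm:E}]
One connected component of $\Stab_\num(\Db(X))$ contains $\Stab^\dagger_H(\Db(X))$ for all rational ample classes $H$.
\end{theoremE}

\noindent
From \cite{Che26} we take the idea of embedding $X$ in $\PP^r\times\PP^s$, and from \cite[Theorem~6.8]{LLL} and \cite[Lemma~4.5]{Che26} the method of identifying a deformation by a uniqueness lemma. The main technical step of Cheng's proof, \cite[Proposition~4.3]{Che26}, redoes the construction of \cite{LLL} with weights: on a product of elliptic curves, through the successive quotients, and with new uniform estimates. We replace this step by one mass estimate, obtained by pulling back finitely many fixed complexes along power maps. These maps play the role of the isogenies in \cite{Li26}. Related work includes \cite{GRRZ26}, on support for Lefschetz classes, and \cite[Section~5]{Xu26}, on uniform mass estimates at large volume for a fixed polarization.

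\section{Absolute case}\label{sec:absolute}

Let $X$ be a nonempty projective scheme over a field. For a pre-stability condition $\sigma=(Z,\cP)$ on $\Db(X)$, we write $\phi^\pm(F)$ for the extreme Harder--Narasimhan (HN) phases of $F\ne0$. The mass $m_\sigma(F)$ is the sum of $|Z|$ over the HN factors. A \emph{mass-Hom bound} means that each perfect complex $A$ has a constant $C_A$ with
\[
\dim\Hom(A,F)\le C_A\,m_\sigma(F)\qquad\text{for all }F\in\Db(X).
\]

\begin{theorem}\label{thm:A}
Let $\sigma=(Z,\cP)$ be a numerical pre-stability condition on $\Db(X)$ with a mass-Hom bound. For any norm on $\Knum(X)_{\mathbb R}$, there is $C>0$ such that $\|[F]\|\le C|Z(F)|$ for all semistable $F$.
\end{theorem}

Here $\Knum(X)$ is the quotient of $\mathrm K_0(\Db(X))$ by the common kernel of the functionals $\chi(A,-)$ with $A$ perfect. It is free of finite rank \cite[Lemma~12.7]{BLM}. Perfect complexes on $X$ are represented by bounded complexes of vector bundles, so $\chi(A,-)$ for finitely many vector bundles $A$ give coordinates on $\Knum(X)_{\mathbb R}$. It therefore suffices to bound $|\chi(A,F)|/|Z(F)|$ for one nonzero vector bundle $A$ at a time.

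\begin{proof}[Proof of Theorem~\ref{thm:A}]
Embed $X$ in $\PP^N$ and put $\beta=\max_{0\le i\le N}\phi^+(\cO_X(-i)[i])$. Let $F$ be semistable of phase $\phi$, and let $\cH^q(F)$ be its top nonzero cohomology sheaf.

Choose a closed point $x$ in the support of $\cH^q(F)$. It defines a rational point of $\PP^N_{\kappa(x)}$, which is cut out by $N$ linear forms. Let $K$ be their Koszul complex on $X_{\kappa(x)}$, pushed forward to $X$. Its term in degree $-i$ is a finite sum of copies of $\cO_X(-i)$, for $0\le i\le N$. Since $\cP(\le\beta)$ is closed under extensions, $\phi^+(K)\le\beta$.

The complex $K$ has support $\{x\}$. Its bottom nonzero cohomology sheaf $\cH^p(K)$, where $p\le0$, thus contains $\kappa(x)$, which is a quotient of $\cH^q(F)$. As $F$ has cohomology in degrees $\le q$ and $K[p-q]$ in degrees $\ge q$, we get
\[
\Hom(F,K[p-q])=\Hom(\cH^q(F),\cH^p(K))\ne0.
\]
Hence $\phi\le\beta+p-q\le\beta-q$.

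Now suppose that $\Hom(A,F[j])=H^j(X,A^\vee\otimes F)$ is nonzero. Then $j\le q+N$, because $X$ is covered by $N+1$ affine open sets. Therefore
\[
\phi^-(A)\le\phi+j\le\beta+N.
\]
At most $|\beta+N-\phi^-(A)|+1$ integers $j$ satisfy this, and for each of them $\dim\Hom(A,F[j])\le C_A\,m_\sigma(F[j])=C_A|Z(F)|$. We conclude that
\begin{equation}\label{eq:main}
|\chi(A,F)|\le\bigl(|\beta+N-\phi^-(A)|+1\bigr)\,C_A\,|Z(F)|,
\end{equation}
as required.
\end{proof}

\begin{remark}
The inequality $q\le\beta-\phi$ is an explicit one-sided comparison of $\cP$ with the standard t-structure; see \cite{Nee24} for much more general comparisons of bounded t-structures. Our argument uses projectivity, so it does not give the extension to proper schemes noted in \cite[Remark~2.2]{Che26}.
\end{remark}

We turn to the distinguished component and recall three facts. We write $\dist(\cP,\cP')$ for the supremum of $|\phi^\pm_{\cP}(F)-\phi^\pm_{\cP'}(F)|$ over $F\neq0$. For a line bundle $M$, we set $\sigma\otimes M=(Z(-\otimes M^{-1}),\cP\otimes M)$.

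\begin{enumerate}
\item[(F1)] \emph{Masses} \cite[Proposition~3.3]{Ike21}. The mass of a stability condition satisfies $m(F)\le m(F')+m(F'')$ for every exact triangle $F'\to F\to F''$. It is additive on direct sums.

\item[(F2)] \emph{Deformation} \cite[Theorem~7.1 and Lemma~6.4]{Bri07}, \cite{Bay19}. Fix $\varepsilon=1/20$. Let $\sigma=(Z,\cP)$ be a stability condition with respect to a lattice $\Lambda$. For $W\in\Hom(\Lambda,\mathbb C)$ put $\|W\|_\sigma=\sup_{F\ne0}|W(F)|/m_\sigma(F)$. The ball $\|W-Z\|_\sigma<\sin\pi\varepsilon$ lifts to a continuous family of stability conditions $\sigma_W=(W,\cP_W)$ through $\sigma$. If $\|W-Z\|_\sigma<\sin\pi\varepsilon'$ with $0<\varepsilon'\le\varepsilon$, then $\dist(\cP,\cP_W)<\varepsilon'$. A continuous lift of a path of central charges is determined by its starting point.

\item[(F3)] \emph{The distinguished component} \cite[Theorems~5.6, 6.2 and~6.8]{LLL}. There is a continuous family $\sigma_{a,b}\in\Stab_\num(\Db(\PP^N))$, for $a>0$ and $b\in\mathbb R$, with
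\[
Z_{a,b}(G)=-\int_{\PP^N}e^{-(b+\ii a)h}\ch(G),\qquad \sigma_{a,b}\otimes\cO(1)=\sigma_{a,b+1},
\]
in which skyscraper sheaves are semistable of phase $1$. Here $h$ is the hyperplane class; for the second identity see also \cite[proof of Corollary~2.9]{CF26}. For a closed embedding $\iota$, the pullback $\iota^\sharp\sigma$ has central charge $Z\circ\iota_*$ and slices $\{F:\iota_*F\in\cP(\phi)\}$. For any $\iota\colon X\hookrightarrow\PP^N$ with $\iota^*h$ numerically a positive multiple of $H$, the pullbacks $\iota^\sharp\sigma_{a,b}$ with $a\gg0$ are stability conditions. They lie in the connected manifold $\Stab_H^\dagger(\Db(X))$, which is independent of $\iota$ and whose lattice is a quotient of $\Knum(X)$.
\end{enumerate}

In the situation of (F2), we have
\begin{equation}\label{eq:compare}
\tfrac12\,m_\sigma\le m_{\sigma_W}\le2\,m_\sigma.
\end{equation}
Indeed, a $\sigma_W$-semistable object $F$ has its $\sigma$-phases in an interval of length $2\varepsilon$, so $|W(F)|\ge(\cos\pi\varepsilon-\sin\pi\varepsilon)\,m_\sigma(F)$. Likewise, a $\sigma$-semistable $F$ satisfies $\cos(\pi\varepsilon)\,m_{\sigma_W}(F)\le|W(F)|\le(1+\sin\pi\varepsilon)\,m_\sigma(F)$. Applying (F1) to HN filtrations gives \eqref{eq:compare}. In particular, the mass functions of any two points of a connected component are bounded by constant multiples of each other.

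The next lemma is standard; compare \cite[Theorem~4]{Orl09}.

\begin{lemma}\label{lem:summand}
Let $L$ be an ample line bundle on a noetherian scheme of finite dimension $d$. Every vector bundle $A$ is, in the derived category, a direct summand of a bounded complex $R$ in degrees $\le0$ whose terms are finite sums of powers of $L$.
\end{lemma}

\begin{proof}
By ampleness there is an exact sequence $0\to T\to R^{-d}\to\dots\to R^0\to A\to0$ with each $R^{-i}$ of the required form. The triangle $R\to A\to T[d+1]$ splits because $H^{d+1}(A^\vee\otimes T)=0$.
\end{proof}

Such a presentation of $A$ is preserved by any pullback. Given one on $X$, list the summands of all terms of $R$ as $L^{k_1},\dots,L^{k_t}$. By (F1) and the filtration of $R$ by its terms, every stability condition satisfies
\begin{equation}\label{eq:tensor}
m(F\otimes A)\le\sum_i m(F\otimes L^{k_i}),\qquad
\phi^-(F\otimes A)\ge\min_i\phi^-(F\otimes L^{k_i}).
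\end{equation}

\begin{theorem}\label{thm:B}
Each point of $\Stab_H^\dagger(\Db(X))$ has the support property with respect to $\Knum(X)$.
\end{theorem}

\begin{proof}
Take $\sigma=(Z,\cP)=\iota^\sharp\sigma_{a,0}$ as in (F3). The conditions $\sigma\otimes\cO_X(\pm1)=\iota^\sharp\sigma_{a,\pm1}$ lie in the same component, so $m_\sigma(F(\pm1))\le c\,m_\sigma(F)$ for some $c$ and all $F$. By \eqref{eq:tensor} with $L=\cO_X(1)$, tensoring by any fixed vector bundle increases $m_\sigma$ by at most a constant factor.

The $N+1$ polynomials $Z_{a,0}(\cO(x+k))=-(x+k-\ii a)^N/N!$, for $0\le k\le N$, span the polynomials in $x$ of degree $\le N$. Since the $\cO(x)$ generate $\mathrm K_0(\PP^N)$, there are $c_k\in\mathbb C$, depending only on $a$ and $N$, with $\chi(\PP^N,G)=\sum_kc_kZ_{a,0}(G(k))$ for all $G$. For a vector bundle $A$, taking $G=\iota_*(F\otimes A^\vee)$ gives
\begin{equation}\label{eq:direct}
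|\chi(A,F)|\le\sum_{k=0}^N|c_k|\,m_\sigma(F\otimes A^\vee(k))\le C'_A\,m_\sigma(F).
\end{equation}
By comparability of masses, a bound $|\chi(A,F)|\le C_{A,\tau}\,m_\tau(F)$ follows for every $\tau$ in the component. For semistable $F$ this is the support property.
\end{proof}

\section{Relative case}\label{sec:relative}

Let $X\to S$ be flat and projective. As in \cite[Setup~8.1]{LLL}, the base is noetherian, Nagata, finite-dimensional, and quasi-projective over a noetherian affine scheme. In particular, $X$ embeds in some $\PP^N_S$ and has an ample line bundle.

The group $\cN(X/S)$ is the quotient of $\Knum(X/S)$ by the common kernel of the functionals $F\mapsto\chi(A_s,F)$, where $A$ is perfect on $X$ and $F\in\Db(X_s)$. We assume that it is free of finite rank. This holds if $S$ is quasi-projective over a field \cite[Proposition and Definition~21.5]{BLM}. As before, finitely many vector bundles $A$ give coordinates on $\cN(X/S)_{\mathbb R}$.

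Let $\sigma=(\sigma_s)_{s\in S}$ be a stability condition over $S$ \cite[Definition~8.17]{LLL}. Following \cite{Che26}, its mass-Hom bound is \emph{uniform} if each perfect $A$ on $X$ has a constant $C_A$ with $\dim_{\kappa(s)}\Hom(A_s,F)\le C_A\,m_{\sigma_s}(F)$ for all $s$ and all $F\in\Db(X_s)$.

\begin{theorem}\label{thm:C}
Suppose that $\sigma$ has a uniform mass-Hom bound and that its central charge $Z$ factors through $\cN(X/S)$. For any norm on $\cN(X/S)_{\mathbb R}$, there is $C>0$ such that $\|[F]\|\le C|Z(F)|$ for all $s\in S$ and all $\sigma_s$-semistable $F$.
\end{theorem}

\begin{proof}
For a vector bundle $E$ on $X$, the functions $s\mapsto\phi^\pm_{\sigma_s}(E_s)$ are constructible \cite[Lemma~8.21]{LLL}, hence bounded where $E_s\ne0$. Applied to $A$ and to the $\cO_X(-i)$, this bounds the constant in \eqref{eq:main} for $(X_s,A_s)$ independently of $s$.
\end{proof}

The component $\Stab^\dagger_{H_{X/S}}(\Db(X)/S)$ contains the collections $(\iota_s^\sharp\sigma_{a,b})_{s\in S}$ for $a\gg0$, where $\iota\colon X\hookrightarrow\PP^N_S$ is given by a multiple of $H_{X/S}$. Its central charges factor through $\cN(X/S)$; see \cite[Section~10.2]{LLL}.

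\begin{theorem}\label{thm:D}
The conclusion of Theorem~\ref{thm:C} holds at each point of $\Stab^\dagger_{H_{X/S}}(\Db(X)/S)$.
\end{theorem}

\begin{proof}
The component is a connected manifold \cite[Theorem~8.19]{LLL}. By definition, each of its points has a support constant, for the lattice of the component, that is independent of $s$. A sufficiently small deformation therefore lies in the ball of (F2) on all fibers at once. By \eqref{eq:compare}, the masses of any two points of the component are comparable uniformly in $s$.

Choose an ample line bundle $L$ on $X$ that differs from $\cO_X(1)$ by a line bundle from $S$. Apply Lemma~\ref{lem:summand} on $X$ to the bundles $A^\vee(k)$ for $0\le k\le N$, and restrict the resulting complexes to the fibers. The exponents in \eqref{eq:tensor} do not depend on $s$. Hence the proof of Theorem~\ref{thm:B} applies on each fiber, with all constants independent of $s$.
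\end{proof}

\section{The distinguished connected component}\label{sec:connected}

Let $X$ again be projective over a field. By Theorem~\ref{thm:B}, $\Stab_H^\dagger(\Db(X))$ lies in a connected component $\Stab^\dagger_{\num,H}(\Db(X))$ of $\Stab_\num(\Db(X))$. By (F3), this component depends only on the ray of $H$.

\begin{theorem}\label{thm:E}
The component $\Stab^\dagger_{\num,H}(\Db(X))$ is the same for all rational ample classes $H$.
\end{theorem}

Put $Y=\PP^r\times\PP^s$ with $r,s\ge1$. The point of the proof is that all the polarizations $\cO(p,q)$ embed $Y$ in \emph{one} projective space. This gives estimates independent of $(p,q)$, so that for large $p$ and $q$ the step to a neighboring pair is a small deformation.

We use three more results of \cite{LLL}, on which the proof in \cite{Che26} also draws. We state only the cases needed, the last two in the form in which they are applied there.

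\begin{enumerate}
\item[(F4)] \emph{Uniform support on $\PP^N$} \cite[Lemma~6.6]{LLL}. Write $\sigma_a=(Z_a,\cP_a)$ for $\sigma_{a,0}$. There is a constant $c_0$ such that $a^{N-k}|h^{N-k}\ch_k(G)|\le c_0|Z_a(G)|$ for all $a\ge1$, $0\le k\le N$, and $\sigma_a$-semistable $G$.

\item[(F5)] \emph{Restriction} \cite[Proposition~3.24 and Remark~3.18]{LLL}. Let $\iota$ be a closed embedding of a scheme $V$ in $\PP^N$ or $Y$. Fix a finite resolution of $\iota_*\cO_V$ with $\cO$ in degree $0$ and finite sums of line bundles $M_j$ in negative degrees; one exists by the syzygy theorem. If a numerical stability condition $\sigma=(Z,\cP)$ on the ambient space has $\dist(\cP,\cP\otimes M_j)<1$ for all $j$, then $\iota^\sharp\sigma$ is a stability condition with respect to the image lattice.

\item[(F6)] \emph{Uniqueness} \cite[Proposition~3.27 and Lemma~6.7]{LLL}. If $(Z,\cP)\in\Stab_\num(\Db(Y))$ has $\dist(\cP,\cP\otimes\cO(1,1))<1$, then skyscraper sheaves are semistable. Two such stability conditions coincide if they have the same central charge and give all skyscraper sheaves phase $1$.
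\end{enumerate}

In (F5), the functor $\iota_*$ carries HN filtrations to HN filtrations. Thus it preserves phases and masses, and $\iota^\sharp$ does not increase distances between slicings.

The first lemma concerns projective space alone. Over $\mathbb C$, it also follows with explicit constants from \cite[Theorem~2.4]{CF26}.

\begin{lemma}\label{lem:twist}
We have $\dist(\cP_a,\cP_a\otimes\cO(1))\to0$ as $a\to\infty$. Moreover, there is $B\geq1$ such that $m_{\sigma_a}(G(\pm a))\le B\,m_{\sigma_a}(G)$ for all large integers $a$ and all $G\in\Db(\PP^N)$.
\end{lemma}

\begin{proof}
For $|b|\le a$ we have $|(b+\ii a)^k-(\ii a)^k|\le k(2a)^{k-1}|b|$. So (F4) gives $\|Z_{a,b}-Z_a\|_{\sigma_a}\le c|b|/a$, with $c$ independent of $a\ge1$. Fix $0<\delta<1$ with $c\delta<\sin\pi\varepsilon$. For $|b|\le\delta a$, the path $b\mapsto\sigma_{a,b}$ is then the lift given by (F2). Taking $b=1$ proves the first claim.

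For integers $|k|\le\delta a$, inequality \eqref{eq:compare} gives
\[
m_{\sigma_a}(G(k))\le2\,m_{\sigma_{a,k}}(G(k))=2\,m_{\sigma_a}(G).
\]
If $a\ge1/\delta$, then $\pm a$ is a sum of at most $\lceil2/\delta\rceil$ such integers, so $B=2^{\lceil2/\delta\rceil}$ works.
\end{proof}

From now on let $N=(r+1)^2(s+1)^2-1$. For integers $p,q\ge1$, the sections
\[
x_i^{p-1}x_{i'}\,y_j^{q-1}y_{j'}\qquad(0\le i,i'\le r,\quad0\le j,j'\le s)
\]
of $\cO(p,q)$ define a morphism $\jmath_{p,q}\colon Y\to\PP^N$. It is a closed embedding: the charts $x_i^py_j^q\ne0$ cover $Y$, and their affine coordinates occur among the quotients of these sections by $x_i^py_j^q$. By (F3) and Theorem~\ref{thm:B}, for $a\gg0$ we obtain
\[
\sigma_a^{p,q}=(Z_a^{p,q},\cP_a^{p,q})\coloneqq\jmath_{p,q}^\sharp\sigma_a\in\Stab_\num(\Db(Y)),
\]
with skyscraper sheaves semistable of phase $1$. Let $\xi,\eta$ be the two hyperplane classes on $Y$. Grothendieck--Riemann--Roch gives
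\begin{equation}\label{eq:charge}
Z_a^{p,q}(F)=-\int_Ye^{-\ii a(p\xi+q\eta)}\,t_{p,q}\ch(F),\qquad t_{p,q}=\td(Y)/\jmath_{p,q}^*\td(\PP^N).
\end{equation}
The class $t_{p,q}$ is a polynomial in $\xi,\eta$ with constant term $1$, independent of $a$. For $\gamma\in\mathbb C[\xi,\eta]$, let $\gamma Z_a^{p,q}$ be the functional obtained by multiplying the integrand in \eqref{eq:charge} by $\gamma$.

\begin{proposition}\label{prop:uniform}
There is a constant $C$, depending only on $Y$, such that the following hold for every pair $p,q\ge1$.
\begin{enumerate}
\item[(i)] For all large integers $a$ and all $k,l\ge0$,
\[
\|\xi^k\eta^lZ_a^{p,q}\|_{\sigma_a^{p,q}}\le C\,(ap)^{-k}(aq)^{-l}.
\]
\item[(ii)] For each line bundle $M$ on $Y$, we have $\dist(\cP_a^{p,q},\cP_a^{p,q}\otimes M)\to0$ as $a\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$, $m$ and $\phi^\pm$ refer to $\sigma_a^{p,q}$.

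(i) Apply Lemma~\ref{lem:summand} with $L=\cO(1,1)$ to each $\cO(u,v)$ with $0\le u\le r$ and $0\le v\le s$. The resulting exponents $k_i$ do not depend on $a,p,q$. Pull these presentations back along
\[
g\colon Y\to Y,\qquad([x_i],[y_j])\mapsto([x_i^{ap}],[y_j^{aq}]).
\]
We have $g^*\cO(u,v)=\cO(uap,vaq)$ and $g^*L=\jmath_{p,q}^*\cO(a)$. By \eqref{eq:tensor}, the projection formula and Lemma~\ref{lem:twist},
\[
|Z(F(uap,vaq))|\le m(F(uap,vaq))\le\sum_im_{\sigma_a}\bigl((\jmath_{p,q*}F)(k_ia)\bigr)\le\Bigl(\sum_iB^{|k_i|}\Bigr)m(F).
\]
The last constant is independent of $a,p,q$, because $N$ is. On the other hand,
\[
Z(F(uap,vaq))=\sum_{k=0}^r\sum_{l=0}^s\frac{u^kv^l}{k!\,l!}\,(ap)^k(aq)^l\,(\xi^k\eta^lZ)(F).
\]
By Lagrange interpolation, the coefficients of this polynomial in $(u,v)$ are fixed linear combinations of its values on $\{0,\dots,r\}\times\{0,\dots,s\}$. This proves (i), since $\xi^k\eta^l=0$ for the remaining $k,l$.

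(ii) Apply \eqref{eq:tensor} with $L=\cO(p,q)$ and $A=M^{\pm1}$. By Lemma~\ref{lem:twist}, there are $\delta_a\to0$ with $\phi^-(F\otimes M^{\pm1})\ge\phi^-(F)-\delta_a$ for all $F\ne0$. If $E$ is the first HN factor of $F\otimes M^{\pm1}$, there is a nonzero map $E\otimes M^{\mp1}\to F$, whence
\[
\phi^+(F\otimes M^{\pm1})-\delta_a\le\phi^-(E\otimes M^{\mp1})\le\phi^+(F).
\]
As both signs are allowed, the distance is at most $\delta_a$.
\end{proof}

Fix an integer $n_0\geq1$ with $C(e^{1/n_0}-1)<\sin\pi\varepsilon$.

\begin{lemma}\label{lem:step}
Let $p,q\ge n_0$, and let $(p',q')$ be $(p+1,q)$ or $(p,q+1)$. Put $\sigma=(Z,\cP)=\sigma_a^{p,q}$ and $W=Z_a^{p',q'}$. For all large integers $a$, we have $\|W-Z\|_\sigma<\sin\pi\varepsilon$, and the deformation $\sigma_W$ equals $\sigma_a^{p',q'}$.
\end{lemma}

\begin{proof}
By symmetry take $(p',q')=(p+1,q)$. With $\gamma=t_{p+1,q}/t_{p,q}$, formula \eqref{eq:charge} gives
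\[
W-Z=(e^{-\ii a\xi}-1)Z+e^{-\ii a\xi}(\gamma-1)Z.
\]
By Proposition~\ref{prop:uniform}(i), the first summand has norm at most $C(e^{1/p}-1)$. The second is a combination, with coefficients independent of $a$, of finitely many terms $a^k\xi^{k+i}\eta^jZ$ with $i+j\ge1$. Its norm is therefore $O(1/a)$. This proves the inequality.

Since $\dist(\cP,\cP_W)<\varepsilon$, Proposition~\ref{prop:uniform}(ii) shows that both $\sigma_W$ and $\sigma_a^{p',q'}$ satisfy the distance hypothesis of (F6) for large $a$. Each skyscraper sheaf is thus $\sigma_W$-semistable. Its phase is within $\varepsilon$ of $1$ and its central charge is a negative real number, so its phase is $1$. Now (F6) gives $\sigma_W=\sigma_a^{p',q'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $H_0,H_1$ be rational ample classes. Choose an integer $n\ge2$ such that $nH_0-H_1$ and $nH_1-H_0$ are ample. After multiplication by one positive integer, these are the classes of very ample line bundles, which give an embedding $\iota\colon X\hookrightarrow Y=\PP^r\times\PP^s$. Put $H_{p,q}=\iota^*(p\xi+q\eta)$. Then $H_{nn_0,n_0}$ and $H_{n_0,nn_0}$ are positive multiples of $H_0$ and $H_1$. Any two integer points of the quadrant $p,q\ge n_0$ are joined within it by unit steps. So it suffices to compare $H_{p,q}$ and $H_{p',q'}$ for a single step as in Lemma~\ref{lem:step}.

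Take $a$ large, and let $\tau_t=((1-t)Z+tW,\mathcal Q_t)$, for $0\le t\le1$, be the path provided by that lemma and (F2). It runs from $\sigma_a^{p,q}$ to $\sigma_a^{p',q'}$. For the finitely many line bundles $M_j$ attached to $\iota$ in (F5), Proposition~\ref{prop:uniform}(ii) gives
\[
\dist(\mathcal Q_t,\mathcal Q_t\otimes M_j)\le2\varepsilon+\dist(\cP_a^{p,q},\cP_a^{p,q}\otimes M_j)<1
\]
for all $t$, once $a$ is large enough. Hence $\iota^\sharp\tau_t$ is defined, and its slicing and central charge are continuous in $t$. The central charges are numerical, by adjunction.

By (F3), the endpoints $(\jmath_{p,q}\circ\iota)^\sharp\sigma_a$ and $(\jmath_{p',q'}\circ\iota)^\sharp\sigma_a$ lie in the distinguished components of $H_{p,q}$ and $H_{p',q'}$. Theorem~\ref{thm:B} at $t=0$ and \eqref{eq:compare} give a constant $C'$ with
\[
\|[F]\|\le C'm_{\tau_0}(\iota_*F)\le2C'm_{\tau_t}(\iota_*F)=2C'm_{\iota^\sharp\tau_t}(F)
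\]
for all $F\in\Db(X)$ and all $t$. The whole path therefore lies in $\Stab_\num(\Db(X))$, and the two components coincide.
\end{proof}

\end{document}
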